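\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\START}{\mathrm{START}}
\newcommand{\E}{\mathbb E}
\newcommand{\head}[1]{\medskip\noindent\underline{\bf #1}}

\title{Online Bipartite Matching with Reusable Capacity and Preemption:\\ The Exact Leading Term of the Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the online assignment of jobs to reusable servers when a running job may be evicted, in which case it pays nothing. Durations lie in $[1,D]$, and jobs that arrive close together have reward rates within a factor $\delta$ on each server. Without eviction, the optimal competitive ratio at large capacity is known to be $(1+o(1))\ln(\delta D)$. We prove that with eviction the optimal randomized ratio is
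\[
(1+o(1))\min_{0\le\theta\le1}\ \theta^{\theta/(1-\theta)}\bigl((1-\theta)\ln\delta+\theta\ln D\bigr)
\]
as $\min\{\delta,D\}\to\infty$, for every number of servers and all capacities, including one. The minimum equals $(\ln D)/e$ once $\delta\ge\sqrt D$, and this guarantee needs no assumption on rewards. In particular, preemptive weighted interval scheduling, the problem of Canetti and Irani, has randomized competitive ratio $(1/e+o(1))\ln D$. Our algorithm compares exponential capacity prices with a fractional power of each reward. Its analysis reduces to one sharp integral inequality, and the extremal function of that inequality generates the matching hard instances.
\end{abstract}

\section{Introduction}\label{sec:intro}

A platform that rents out computing capacity must answer each request before it sees the next. When rewards and durations vary widely, an early acceptance can shut out much more valuable work. \citet{EFKN} quantify this risk in the online job assignment model. \citet{CWZZ} allow the reward scale to drift over time. They show that if durations lie in $[1,D]$ and reward rates vary locally by at most a factor $\delta$, then the optimal competitive ratio at large capacity has leading term $\ln(\delta D)$.

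Both papers treat acceptance as final. The natural remedy for a poor acceptance is to evict the job and give up its reward. For non-reusable resources this remedy, known as free disposal, yields a constant ratio for arbitrary rewards \citep{FKMMP}. For reusable resources it does not. \citet{CI} show that, on a single machine, randomized preemptive algorithms have ratio $\Omega(\sqrt{\log D/\log\log D})$, and that $\mathcal O(\log D)$ is achievable.

We ask what replaces $\ln(\delta D)$ when preemption is allowed, at the same level of precision: the leading term, with its coefficient, as a function of both parameters.

\subsection{Our Results}

For $0<\theta<1$ let $\lambda(\theta)=\theta^{-\theta/(1-\theta)}$, with the limiting values $\lambda(0)=1$ and $\lambda(1)=e$. Define
\begin{equation}\label{eq:Lambda}
\Lambda(\delta,D)\coloneqq\min_{0\le\theta\le1}\frac{(1-\theta)\ln\delta+\theta\ln D}{\lambda(\theta)},
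\qquad \Lambda(\infty,D)\coloneqq\frac{\ln D}{e}.
\end{equation}
We give a randomized preemptive algorithm with competitive ratio $(1+o(1))\Lambda(\delta,D)$ (Theorem~\ref{thm:upper}), and prove that no randomized algorithm does better (Theorem~\ref{thm:lower}). Rewards and durations may depend on the server. Neither theorem restricts the capacities. The formula has three regimes.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
Regime & No preemption \citep{CWZZ} & Preemption\\\hline
$\delta=D^{o(1)}$ & $\ln(\delta D)$ & $\ln\delta$\\
$\delta=D^{\kappa}$, $0<\kappa<1/2$ & $\ln(\delta D)$ & $\Lambda(\delta,D)$\\
$\sqrt D\le\delta\le\infty$ & $\ln(\delta D)$ & $(\ln D)/e$
\end{tabular}
\end{center}

Taking $\theta=1/2$ gives $\Lambda(\delta,D)\le\frac14\ln(\delta D)$, so preemption always improves the leading term by a factor of at least four. For one machine and arbitrary rewards, the last row gives the exact asymptotic ratio in the model of \citet{CI}. We do not determine the lower-order terms.

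\subsection{Technical Challenges}

The usual way to obtain a logarithmic ratio is to divide jobs into scales and to reserve a share of capacity for each scale. A share reserved for a scale of rewards, or for a scale of reward rates, gives a coefficient of one in front of the corresponding logarithm. Formula~\eqref{eq:Lambda} is better by the factor $\lambda(\theta)$. This gain arises because an adversary cannot be worst for rewards and for reward rates at once, so it cannot be found by treating the two separately.

The standard primal-dual comparison, arrival by arrival, also fails. Our algorithm sometimes evicts more reward than it admits. Moreover, the gain that pays for an offline job may come long after that job has ended.

\subsection{Technical Contributions}

\noindent\underline{\bf Prices for a power of the reward.}
Our algorithm maintains exponential prices on future capacity, as BALANCE-type algorithms do. It compares these prices with $v^{1-\theta}$ in place of the reward $v$, and uses the same comparison to admit and to evict.

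\head{An envelope argument.}
We analyze the upper envelope of all future cumulative price curves. Every concave corner of this envelope is backed by jobs that are never evicted. The reward of the algorithm therefore splits into one integral for each offline job. A sharp inequality bounds each integral and produces the constant $\lambda(\theta)$.

\head{A lower bound by random time changes.}
The hard instance repeatedly offers jobs of every value. It then advances time by a heavy-tailed amount and compresses the time that follows. The compression map is the extremal function of the inequality just mentioned, which is why the two bounds agree.

\subsection{Operations Insights}

Eviction protects a platform against whichever source of heterogeneity is the larger. If reward rates are locally stable, the range of durations stops mattering: the ratio is $\mathcal O(1+\ln\delta)$ for every $D$. If reward rates are volatile, variation beyond $\sqrt D$ has no further effect on the leading term. The exponent $\theta$ in our pricing rule moves between these two cases.

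\section{Related Works}

\noindent\underline{\bf Reusable resources without preemption.}
With stationary rewards, greedy is $2$-competitive \citep{Gong}, and $e/(e-1)$ is optimal at large capacity \citep{GIU}. At unit capacity, \citet{Cheng} attains $e/(e-1)$ for a common duration, and \citet{BTW} beat $2$ for stochastic durations. Our model is that of \citet{EFKN} and \citet{CWZZ} with eviction added. Exponential prices on future capacity come from these two papers and, earlier, from \citet{AAP}.

\head{Preemptive interval scheduling.}
\citet{Woeginger} shows that no deterministic algorithm has a constant ratio for general rewards. He gives a $4$-competitive doubling rule for special reward structures, a version of which we use as a subroutine. Randomization improves the ratio for those structures to $2$ \citep{FPZ}. The closest work to ours is \citet{CI}, whose bounds were stated in Section~\ref{sec:intro}. Some later papers quote their lower bound without the square root; in either form it does not match their upper bound. Our random choice among classes of jobs follows the classify-and-select method \citep{LT,ABFR}. Our reduction from many servers to one adapts the idea of passing a request from one single-server algorithm to the next \citep{AAFLR}.

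\head{Other forms of preemption.}
\citet{FKMMP} introduce free disposal for non-reusable resources. \citet{AMX} study preemption with partial rewards. For jobs that can be resumed before a deadline, \citet{KS} obtain ratios in terms of the range of reward rates, and \citet{Eberle} obtains the optimal deterministic order in terms of slack. Our jobs have no slack and pay only on completion.

\section{Problem Formulation}

There are $n$ servers, and server $i$ has $c_i\ge1$ identical units. Finitely many jobs are revealed one at a time, at times $t_1\le t_2\le\cdots$. Job $j$ reveals its compatible servers and, for each such server $i$, a reward rate $r_{ij}>0$ and a duration $d_{ij}$. Its \emph{value} on $i$ is $v_{ij}=r_{ij}d_{ij}$.

The algorithm either rejects $j$ or starts it at once on a unit of a compatible server. It may evict any running job at any time. Job $j$ pays $v_{ij}$ if it keeps its unit throughout $[t_j,t_j+d_{ij})$. A rejected or evicted job pays nothing and does not return. We use the local condition of \citet{CWZZ}, and also allow $\delta=\infty$.

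\begin{assumption}\label{ass}
The algorithm knows $D\ge1$ and $\delta\in[1,\infty]$ with the following properties. All durations lie in $[1,D]$. If $j$ and $j'$ are compatible with $i$ and $|t_j-t_{j'}|\le D$, then $r_{ij}\le\delta r_{ij'}$.
\end{assumption}

The instance is fixed before the algorithm draws its random bits. We write $\ALG$ for the expected reward of the algorithm and $\OPT$ for the offline optimum. For given capacities, the competitive ratio is the supremum of $\OPT/\ALG$ over instances that satisfy Assumption~\ref{ass}.

\subsection{A Single-Unit Benchmark}

Most of our work concerns a single unit, for which we drop the server index. Let $\START$ be the expected total value of the jobs that an algorithm starts, whether or not it completes them.

\begin{definition}
A single-unit algorithm is \emph{$(\rho,C)$-good} on a class of job sequences if $\OPT\le\rho\,\ALG$ and $\START\le C\,\ALG$ on every sequence in the class.
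\end{definition}

The next lemma is proved in Section~\ref{app:many}.

\begin{lemma}\label{lem:many}
Suppose a single-unit algorithm is $(\rho,C)$-good on the sequences that satisfy Assumption~\ref{ass}. Then for every $\omega\in(0,1)$, every $n$ and all capacities, some online algorithm has competitive ratio at most $(\rho+C/\omega)/(1-\omega)$.
\end{lemma}

\section{Our Algorithm and the Main Theorems}

\subsection{The Power-Reward BALANCE Algorithm}

Fix $\theta\in[0,1)$, and write $q=1/(1-\theta)$ and $\lambda=\lambda(\theta)$. Thus $\lambda=(q/(q-1))^{q-1}$ for $q>1$. Fix also a small $\varepsilon\in(0,1/10]$ and a large $W\ge1$. For each job $j$ define
\[
u_j\coloneqq v_j^{1/q},\qquad \varphi_j\coloneqq\ln(u_j/d_j)=(1-\theta)\ln r_j-\theta\ln d_j .
\]
\emph{Band} $m\in\mathbb Z$ consists of the jobs with $mW\le\varphi_j<(m+1)W$. We first treat a single band. After all rewards are multiplied by a common constant, its jobs satisfy
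\begin{equation}\label{eq:band}
d_j\le u_j<e^Wd_j .
\end{equation}

\head{Retained jobs.}
To limit the number of starts, we ignore near-duplicates. Let $\sigma=\varepsilon^2e^{-W}/2$. For job $j$, let $U_j$ be the largest integer power of $1+\sigma$ not exceeding $u_j$, and let $g_j=\sigma e^{-W}U_j$. Note that $g_j\le\sigma d_j$. The \emph{type} of $j$ is $(U_j,\lfloor t_j/g_j\rfloor,\lfloor d_j/g_j\rfloor)$. If $q>1$, we retain only the first job of each type. If $q=1$, we retain every job. The retained jobs are numbered $1,2,\dots$ in order of arrival.

\head{Masses and prices.}
Give job $j$ the padded deadline $f_j=t_j+(1+\varepsilon)d_j$. After retained job $s$ has arrived, the algorithm holds a mass $\mu_s(j)\ge0$ of each retained job $j\le s$. For a mass vector $\mu$, let $\ell_\mu(x)=\sum_{j:f_j>x}\mu(j)$, and write $\ell_s=\ell_{\mu_s}$. The \emph{price curve} at step $s$ is
\[
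Y_s(x)\coloneqq\varepsilon\int_{t_s}^xe^{\ell_s(y)}\,dy\quad(x\ge t_s),\qquad Y_s(x)\coloneqq0\quad(x<t_s).
\]
On $[t_s,\infty)$ it is concave and piecewise linear, with slope at least $\varepsilon$.

\begin{algorithm}[h]
\caption{The Power-Reward BALANCE Algorithm (PR-BAL)}\label{alg}
\For{each retained job $s=1,2,\dots$}{
set $\mu_s(j)=\mu_{s-1}(j)$ for $j<s$, and $\mu_s(s)=0$\;
\If{$Y_s(f_s)<(1-\varepsilon)u_s$}{
replace $\mu_s$ by a maximizer of
$\displaystyle\sum_{j\le s}\mu(j)u_j-\varepsilon\int_{t_s}^\infty\bigl(e^{\ell_\mu(x)}-1\bigr)dx$
over all $\mu\ge0$ such that $\mu(j)\le\mu_{s-1}(j)$ for $j<s$, with equality if $f_j\le t_s$\;
}}
\end{algorithm}

The objective is concave and tends to $-\infty$ as $\mu(s)\to\infty$, so a maximizer exists. Its partial derivative in $\mu(j)$ at $\mu_s$ is $u_j-Y_s(f_j)$. Hence, after every step,
\begin{align}
\mu_s(j)>0\ &\Longrightarrow\ Y_s(f_j)\le u_j,\label{eq:K1}\\
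\mu_s(j)<\mu_{s-1}(j)\ &\Longrightarrow\ Y_s(f_j)\ge u_j,\label{eq:K2}\\
Y_s(f_s)&\ge(1-\varepsilon)u_s.\label{eq:K3}
\end{align}
At a step without re-optimization, \eqref{eq:K1} persists because $Y_s\le Y_{s-1}$.

\head{The band policy.}
With probability $1-\varepsilon$, the unit follows PR-BAL through the rounding of Lemma~\ref{lem:round} below. With probability $\varepsilon$, it applies the \emph{doubling rule} to the retained jobs: start $j$ if the unit is idle, or if $u_j\ge2u_i$ for the running job $i$.

\subsection{Competitive Ratio Guarantees}

The full algorithm runs the band policy on a random arithmetic progression of bands, and combines units by Lemma~\ref{lem:many}. Section~\ref{sec:together} gives the details. In both theorems, $o(1)$ tends to zero as $\min\{\delta,D\}\to\infty$ and does not depend on $n$ or on the capacities.

\begin{theorem}[Upper bound]\label{thm:upper}
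Under Assumption~\ref{ass}, for every $n$ and all capacities, there is a randomized preemptive algorithm with competitive ratio at most $(1+o(1))\Lambda(\delta,D)$. For all $D$ and all finite $\delta$, the ratio $\mathcal O(1+\ln\delta)$ is also achievable.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
For every $n$ and all capacities, every randomized preemptive algorithm has competitive ratio at least $(1-o(1))\Lambda(\delta,D)$. This holds even if all reward rates in the instance lie within a factor $\delta$ of one another.
\end{theorem}

We record three facts about $\Lambda$. Write $\kappa=\ln\delta/\ln D$.
\begin{enumerate}
\item[(F1)] $\Lambda/\ln D$ is a concave, hence continuous, function of $\kappa\in(0,\infty)$. Also $\Lambda\ge e^{-1}\ln\min\{\delta,D\}$.
\item[(F2)] $\Lambda=(\ln D)/e$ if $\kappa\ge1/2$. Indeed, $\ln(\lambda(\theta)/e)$ is the average of $\ln x$ over $[\theta,1]$. Jensen's inequality gives $\lambda(\theta)\le e(1+\theta)/2$, with equality at $\theta=1$.
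\item[(F3)] $\Lambda/\ln\delta\to1$ as $\kappa\to0$. Indeed, $\theta=0$ gives $\Lambda\le\ln\delta$, so the minimizer satisfies $\theta\le e\kappa$.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:upper}}

Section~\ref{sec:feas} shows that one unit can follow PR-BAL. Section~\ref{sec:env} bounds the reward of PR-BAL on one band. Section~\ref{sec:together} chooses the parameters and combines the bands.

On one band, let $\mu^*(j)$ be the final mass of job $j$. Let $G=\sum_j\mu^*(j)v_j$, and let $G_0$ be the reward of the doubling rule.

\subsection{Capacity Feasibility of Algorithm~\ref{alg}}\label{sec:feas}

\begin{lemma}\label{lem:round}
Let $M=W+2\ln(1/\varepsilon)$. One unit can follow PR-BAL online so that it starts job $j$ with probability $\mu_j(j)/M$ and completes it with probability at least $\mu^*(j)/M$.
\end{lemma}

\begin{proof}
Call $j$ \emph{unfinished} at step $s$ if $t_j+d_j>t_s$. Let $S$ be the total mass of the unfinished jobs, and suppose $S>0$. Among those of positive mass, let $j$ have the smallest $f_j$. Then $\ell_s\ge S$ on $[t_s,f_j)$ and $f_j-t_s\ge\varepsilon d_j$. By \eqref{eq:K1} and \eqref{eq:band},
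\[
\varepsilon^2d_je^S\le Y_s(f_j)\le u_j<e^Wd_j ,
\]
so $S\le M$. We can therefore maintain disjoint subsets of $[0,M]$, one of measure $\mu_s(j)$ for each unfinished $j$. Old sets only shrink, and a new job takes its set from the free part. Draw one uniform point of $[0,M]$ at the outset, and run the job whose set contains it.
\end{proof}

\subsection{An Envelope Bound for Fixed Parameters}\label{sec:env}

Call retained jobs $j_1,\dots,j_K$ \emph{spaced} if $t_{j_{k+1}}\ge t_{j_k}+(1-2\varepsilon)d_{j_k}$ for all $k<K$.

\begin{proposition}\label{prop:env}
If $j_1,\dots,j_K$ are spaced, then
\[
(1-5\varepsilon)\Bigl(\sum_kv_{j_k}\Bigr)^{1/q}\le\Bigl(\frac G\lambda\Bigr)^{1/q}+\bigl(q2^{q+2}G_0\bigr)^{1/q}.
\]
\end{proposition}

The constant $\lambda$ comes from the following inequality.

\begin{lemma}\label{lem:key}
Let $\Psi:[0,\infty)\to[0,\infty)$ be continuous and piecewise linear, with finitely many pieces and positive slopes. Suppose $\Psi(z)\ge z$ for all $z$, with equality for large $z$. Then
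\[
\int_0^\infty-\ln\Psi'(z)\,qz^{q-1}dz\ \ge\ \lambda\,\Psi(0)^q .
\]
\end{lemma}

\begin{proof}
Put $h=\Psi(0)$ and $E(z)=\Psi(z)-z\ge0$. If $q=1$, integrate $-\ln\Psi'\ge-E'$.

Let $q>1$ and $z_0=qh/(q-1)$. On $(0,z_0)$ use $-\ln a\ge1-\ln b-a/b$ with $a=\Psi'(z)$ and $b=(z/z_0)^{q-1}$. This part of the integral is at least
\[
\Bigl(2-\frac1q\Bigr)z_0^q-qz_0^{q-1}\bigl(z_0+E(z_0)-h\bigr).
\]
On $(z_0,\infty)$ use $-\ln\Psi'\ge-E'$ and integrate by parts. Since $E\ge0$, this part is at least $qz_0^{q-1}E(z_0)$. As $z_0-h=z_0/q$, the two bounds add up to $(1-1/q)z_0^q=\lambda h^q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:env}]
Let $T=\max_jf_j$ and $\tau_k=t_{j_k}$. For $k\le K$ define
\[
Z_k(x)\coloneqq\max_{s:\,t_s\ge\tau_k}Y_s(x),\qquad P_k\coloneqq Z_k^q,
\]
and set $P_{K+1}=0$. Then $P_1\ge\dots\ge P_{K+1}$. The function $Z_k$ is continuous and vanishes up to $\tau_k$. After $\tau_k$ it is piecewise linear with slope at least $\varepsilon$, and after $T$ its slope is exactly $\varepsilon$. Thus $L_k\coloneqq\ln(Z_k'/\varepsilon)$ is a nonnegative step function on $(\tau_k,\infty)$ that vanishes after $T$.

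\head{Step 1: Corners are backed by mass that is never evicted.}
We claim that, for $x>\tau_k$,
\begin{equation}\label{eq:corner}
L_k(x-)-L_k(x+)\le\sum_{j:\ f_j=x,\ v_j\ge P_k(x)}\mu^*(j).
\end{equation}
Let $s$ be the \emph{last} step with $t_s\ge\tau_k$ and $Y_s(x)=Z_k(x)$. Since $Z_k(x)>0$, we have $t_s<x$. The curve $Y_s$ touches $Z_k$ from below at $x$, so $Z_k'(x-)\le Y_s'(x-)$ and $Z_k'(x+)\ge Y_s'(x+)$. The left side of \eqref{eq:corner} is therefore at most $\sum_{j:f_j=x}\mu_s(j)$.

Take $j$ with $f_j=x$ and $\mu_s(j)>0$. By \eqref{eq:K1}, $u_j\ge Z_k(x)$. Every later step $s'$ has $Y_{s'}(x)<Z_k(x)\le u_j$. By \eqref{eq:K2}, the mass of $j$ never decreases again. Hence $\mu_s(j)=\mu^*(j)$, which proves \eqref{eq:corner}.

\head{Step 2: Splitting the reward.}
For each job $j$, the differences $(P_k-P_{k+1})(f_j)$, summed over the $k$ with $P_k(f_j)\le v_j$, total at most $v_j$. Multiply by $\mu^*(j)$, sum over $j$, and apply \eqref{eq:corner}. Summation by parts then gives
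\[
G\ge\sum_{k=1}^K\sum_{x>\tau_k}\bigl(L_k(x-)-L_k(x+)\bigr)(P_k-P_{k+1})(x)=\sum_{k=1}^K\int_{\tau_k}^\infty L_k\,d(P_k-P_{k+1}).
\]
We regroup the terms and discard $\int L_1\,dP_1\ge0$:
\begin{equation}\label{eq:split}
G\ge\sum_{k=1}^{K-1}\int_{\tau_{k+1}}^\infty(L_{k+1}-L_k)\,dP_{k+1}.
\end{equation}

\head{Step 3: Bounding each integral.}
Fix $k<K$ and let $\Delta_k=Z_k(T)-Z_{k+1}(T)\ge0$. We claim that
\begin{equation}\label{eq:gap}
Z_k(x)-\Delta_k\ge Z_{k+1}(x)\qquad\text{for all }x\ge\tau_{k+1}.
\end{equation}
This is clear if $\Delta_k=0$. Otherwise let $p$ be the last step with $t_p\ge\tau_k$ and $Y_p(T)=Z_k(T)$. Then $t_p<\tau_{k+1}$, and $Y_s(T)<Y_p(T)$ for all $s>p$.

No job $j\le p$ loses mass after step $p$. To see this, let $s>p$ be the first step at which such a job loses mass, and among the jobs $j\le p$ that lose mass at $s$ take one with the largest $f_j$. By \eqref{eq:K2} and \eqref{eq:K1}, $Y_s(f_j)\ge u_j\ge Y_p(f_j)$. By the choice of $s$ and $j$, we have $\ell_s\ge\ell_p$ on $[f_j,\infty)$. Hence $Y_s(T)\ge Y_p(T)$, a contradiction.

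It follows that, for every $s>p$, we have $\ell_s\ge\ell_p$ on $[t_s,\infty)$. So $Y_p-Y_s$ is nonincreasing there, and it is constant after $T$. If $\tau_{k+1}\le t_s\le x$, then
\[
Z_k(x)-Y_s(x)\ge Y_p(x)-Y_s(x)\ge Y_p(T)-Y_s(T)\ge\Delta_k .
\]
Some such $s$ attains $Z_{k+1}(x)$, which proves \eqref{eq:gap}.

Now define $\Psi$ by $\Psi(Z_{k+1}(x))=Z_k(x)-\Delta_k$ for $x\ge\tau_{k+1}$. By \eqref{eq:gap}, it satisfies the hypotheses of Lemma~\ref{lem:key}. Moreover $-\ln\Psi'(Z_{k+1}(x))=L_{k+1}(x)-L_k(x)$. Substituting $z=Z_{k+1}(x)$ in \eqref{eq:split} yields
\begin{equation}\label{eq:hk}
G\ge\lambda\sum_{k<K}h_k^q,\qquad\text{where }h_k\coloneqq Z_k(\tau_{k+1})-\Delta_k\ge0.
\end{equation}

\head{Step 4: Comparing $h_k$ with $u_{j_k}$.}
Let $a_s=Y_s(T)-\varepsilon(T-t_s)\ge0$, and define
\[
H(t)\coloneqq\max\Bigl(\{0\}\cup\{a_s-\varepsilon(t_s-t):t_s\ge t\}\Bigr).
\]
Then $H(\tau_k)=Z_k(T)-\varepsilon(T-\tau_k)$ for $k\le K$, and $H(T)=0$. Set $\tau_{K+1}=T$ and $h_K=0$. For every $k\le K$,
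\[
h_k+H(\tau_k)-H(\tau_{k+1})=Z_k(\tau_{k+1})-\varepsilon(\tau_{k+1}-\tau_k).
\]
Let $j=j_k$. The function $Y_j(x)-\varepsilon(x-t_j)$ is nondecreasing for $x\ge t_j$, and $\tau_{k+1}\ge t_j+(1-2\varepsilon)d_j$. By concavity of $Y_j$, \eqref{eq:K3} and \eqref{eq:band}, the right side is at least
\[
\frac{1-2\varepsilon}{1+\varepsilon}(1-\varepsilon)u_j-\varepsilon d_j\ge(1-5\varepsilon)u_j .
\]
By Minkowski's inequality and \eqref{eq:hk}, it remains to prove that
\begin{equation}\label{eq:top}
\sum_{k\le K}\bigl(H(\tau_k)-H(\tau_{k+1})\bigr)_+^q\le q2^{q+2}G_0 .
\end{equation}

\head{Step 5: Charging the remainder to the doubling rule.}
Since $(x-y)_+^q\le(x^q-y^q)_+$ for $x,y\ge0$, the left side of \eqref{eq:top} is at most the total downward variation of $H^q$. The function $H$ vanishes outside a bounded interval. It has finitely many jumps, all downward, and elsewhere it has slope $\varepsilon$ wherever it is positive. So the downward variation of $H^q$ equals its upward variation, which is $\varepsilon q\int_{\{H>0\}}H^{q-1}dt$.

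For each retained job $j$, the doubling rule completes a job $i$ with
\begin{equation}\label{eq:dbl}
u_j\le2u_i\qquad\text{and}\qquad|t_j-t_i|\le u_i .
\end{equation}
To find $i$, take the job that runs just after $j$ arrives and follow its chain of evictions to the end. Along the chain $u$ at least doubles at each step, and each job has $d\le u$. This gives \eqref{eq:dbl}.

Suppose $H(t)=a_s-\varepsilon(t_s-t)>0$ with $t_s\ge t$. Let $j$ have the largest $f_j$ among jobs with $\mu_s(j)>0$. Then $t_j\le t_s<f_j\le t_j+2u_j$, and $a_s\le Y_s(f_j)\le u_j$ by \eqref{eq:K1}. With $i$ as in \eqref{eq:dbl}, we obtain $H(t)\le2u_i$ and
\[
t\in[\,t_i-u_i-2u_i/\varepsilon,\ t_i+5u_i\,].
\]
This interval has length at most $8u_i/\varepsilon$. Summing over the completed jobs $i$,
\[
\varepsilon q\int_{\{H>0\}}H^{q-1}dt\le\sum_i8qu_i(2u_i)^{q-1}=q2^{q+2}G_0 .\qedhere
\]
\end{proof}

\subsection{Putting Things Together}\label{sec:together}

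We need two properties of the retained jobs, proved in Section~\ref{app:types}.

\begin{lemma}\label{lem:types}
Consider one band.
\begin{enumerate}
\item[(a)] Some spaced family of retained jobs has total value at least $(1-\varepsilon)^{q+1}\OPT$.
\item[(b)] The jobs $j$ with $\mu_j(j)>0$ have total value at most $C_1(\OPT+G)$, where $C_1$ depends only on $q,\varepsilon,W$.
\end{enumerate}
\end{lemma}

\begin{proposition}[One band]\label{prop:band}
For every $\theta\in[0,1)$ and $\eta\in(0,1)$ there are $\varepsilon,W,C$ such that the band policy is $((1+\eta)W/\lambda,\,C)$-good on every band.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:round}, $\ALG\ge(1-\varepsilon)G/M+\varepsilon G_0$. Proposition~\ref{prop:env} and Lemma~\ref{lem:types}(a) then give
\[
\OPT\le(1-5\varepsilon)^{-2q-1}\left[\Bigl(\frac{M}{(1-\varepsilon)\lambda}\Bigr)^{1/q}+\Bigl(\frac{q2^{q+2}}\varepsilon\Bigr)^{1/q}\right]^q\ALG .
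\]
As $W\to\infty$, the coefficient of $\ALG$ divided by $W/\lambda$ tends to a limit of at most $(1-5\varepsilon)^{-2q-2}$. Choose $\varepsilon$ small and then $W$ large.

The jobs started by the doubling rule have total value at most $2G_0$. Hence $\START\le C_1(\OPT+G)+2G_0$ by Lemma~\ref{lem:types}(b). Each of $\OPT$, $G$ and $G_0$ is at most a constant times $\ALG$.
\end{proof}

\begin{proposition}[One unit]\label{prop:unit}
Take $\theta,\eta,W,C$ as in Proposition~\ref{prop:band}. Under Assumption~\ref{ass} the following hold.
\begin{enumerate}
\item[(a)] If $\delta<\infty$, some single-unit algorithm is $((1+\eta)(B+2W)/\lambda,\,C)$-good, where $B=(1-\theta)\ln\delta+\theta\ln D$.
\item[(b)] If $\theta>0$ and $D$ is large in terms of $\theta$ and $\eta$, then for arbitrary rewards some single-unit algorithm is $((1+2\eta)(B+2W)/\lambda,\,2C)$-good, where $B=(2-\theta)\ln D$.
\end{enumerate}
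\end{proposition}

\begin{proof}
Let $J=\lceil B/W\rceil+1$. Choose a residue modulo $J$ uniformly at random, and simulate the band policy on each band with that residue. Let $V$ be the expected simulated reward. The optima of the bands add up to at least $\OPT$, so
\[
\OPT\le\rho_0V,\qquad\rho_0\coloneqq(1+\eta)(B+2W)/\lambda .
\]
The simulations start jobs of expected total value at most $CV$. For jobs in different simulated bands, the values of $\varphi$ differ by more than $(J-1)W\ge B$.

In case (a), overlapping jobs have $|\varphi_j-\varphi_{j'}|\le B$ by Assumption~\ref{ass}. So the simulations never conflict, and the unit follows all of them.

In case (b), $\varphi_j-\varphi_{j'}>B$ implies $r_j>D^2r_{j'}$. The unit follows the simulations, except that it does not start a job while it runs a job of a higher band. Call $j'$ \emph{masked} if it overlaps a job $j$ with $r_j>D^2r_{j'}$. The unit completes every unmasked job that a simulation completes.

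Let $\bar r(x)$ be the largest rate of a job with $|t_j-x|\le2D$, or zero if there is none. A masked job that runs at time $x$ has rate at most $\bar r(x)/D^2$. Rates in different simulated bands differ by factors above $D^2\ge2$. So the masked jobs running at $x$ have total rate at most $2\bar r(x)/D^2$.

Now choose a job of largest rate from each nonempty window $[kD,(k+1)D)$ of arrival times. The choices for even $k$ are disjoint, as are those for odd $k$. Since $d_j\ge1$, the chosen rates sum to at most $2\,\OPT$. Hence $\int\bar r\le5D\cdot2\,\OPT$, and the lost reward is at most $20\,\OPT/D$. Therefore $\ALG\ge(1-20\rho_0/D)V$. As $\rho_0=\mathcal O(\ln D)$, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It suffices to consider a sequence of pairs $(\delta,D)$ with $\min\{\delta,D\}\to\infty$ along which $\kappa$ tends to some $\kappa_0\in[0,\infty]$. By (F1), $\Lambda\to\infty$. For fixed $\theta$ and $\eta$, the numbers $W$ and $C$ are constants. So Lemma~\ref{lem:many} with $\omega=\Lambda^{-1/2}$ changes the bounds of Proposition~\ref{prop:unit} only by a factor $1+o(1)$.

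If $\kappa_0=0$, use part (a) with $\theta=0$, and (F3). If $0<\kappa_0<1/2$, use part (a) with a $\theta<1$ that is nearly optimal in \eqref{eq:Lambda} at $\kappa_0$, and (F1). If $\kappa_0\ge1/2$, use part (b) with $\theta$ close to $1$, and (F1) and (F2). In each case the limit superior of the ratio divided by $\Lambda$ can be made arbitrarily close to $1$.

The last claim of the theorem follows from part (a) with $\theta=0$ and $\eta=\omega=1/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

Fix $\theta\in(0,1)$, with $q$ and $\lambda$ as before. Put $\gamma=\theta^{-q}$, so that $\lambda=\theta\gamma=\gamma^\theta$. Define
\[
\Phi(z)\coloneqq\Bigl(1+\frac z{q\lambda}\Bigr)^q\quad(0\le z\le\gamma),\qquad\Phi(z)\coloneqq z\quad(z\ge\gamma).
\]
This is the case of equality in the proof of Lemma~\ref{lem:key}, with $h=1$, written in terms of values $v=u^q$. On $[0,\gamma]$ we have $\Phi'=\Phi^\theta/\lambda$. Thus $\Phi$ is continuously differentiable, with $\Phi(0)=1$, $0<\Phi'\le1$ and $\Phi(z)\ge z$. Let
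\[
\xi(z)=-\ln\Phi'(z),\qquad\zeta(z)=\ln\frac{\Phi(z)}z,\qquad\alpha=\int_0^\gamma\xi,\qquad\beta=\int_0^\gamma\zeta .
\]
Both $\xi$ and $\zeta$ are nonnegative and vanish on $[\gamma,\infty)$. Section~\ref{app:const} shows that
\begin{equation}\label{eq:const}
\alpha+\theta\beta=\lambda,\qquad\alpha=\lambda\,\frac{1-\theta+\theta\ln\theta}{(1-\theta)^2},\qquad\alpha+\beta=\lambda\,\frac{\ln(1/\theta)}{1-\theta}.
\end{equation}

\begin{proposition}\label{prop:lower}
For fixed $\theta$, as $\min\{\delta,D\}\to\infty$, every randomized algorithm has competitive ratio at least
\[
(1-o(1))\min\Bigl\{\frac{\ln\delta}\alpha,\ \frac{\ln D}{\alpha+\beta}\Bigr\}.
\]
\end{proposition}

\subsection{Construction of the Hard Instances}

Fix $\eta>0$ and put $\nu=\alpha/\beta+\eta$. Define $R$, $\delta_0$ and $N$ by
\[
\ln R=\min\Bigl\{\frac{\ln\delta}{\nu+\eta},\frac{\ln D}{1+\nu+\eta}\Bigr\},\qquad\delta_0=R^{\nu+\eta},\qquad N=\lceil R/\eta\rceil .
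\]
Let $h_1,\dots,h_N$ be independent. Each has density $1/h^2$ on $[1,R]$ and equals $0$ with the remaining probability $1/R$. This is the usual equal-revenue distribution, with its top atom moved to zero. Let $\Phi_h(x)=h\Phi(x/h)$ for $h>0$, let $\Phi_0$ be the identity, and set
\[
F_k\coloneqq\Phi_{h_1}\circ\cdots\circ\Phi_{h_k},\qquad F_0(x)\coloneqq x .
\]

All jobs are compatible with one server only, say of capacity $c$. Round $k\in\{1,\dots,N\}$ takes place at time $F_{k-1}(0)$. For each integer $w\in[1,R]$, consider the job of value $w$ that starts then and ends at $F_{k-1}(w)$. If its reward rate is at most $\delta_0$, we release $c$ copies of it. The next round takes place at $F_k(0)=F_{k-1}(h_k)$.

Since $F_k'\le1$, all released jobs have rates in $[1,\delta_0]$ and durations in $[1/\delta_0,R]$. We have $\delta_0\le\delta$ and $R\delta_0\le D$. So Assumption~\ref{ass} holds after time is stretched by the factor $\delta_0$.

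\subsection{The Online and Offline Rewards}

\begin{lemma}\label{lem:online}
Every online algorithm earns at most $cN(\beta+\eta)$ in expectation.
\end{lemma}

\begin{proof}
Extend $\Phi_h^{-1}$ by zero on $[0,h]$, and $F_k^{-1}$ by zero on $[0,F_k(0)]$. If a job ends at time $y$, call $F_{k-1}^{-1}(y)$ its \emph{position} in round $k$. At release, the position of a job equals its value. Round $k$ changes a position $x>0$ to $\Phi_{h_k}^{-1}(x)\le x$. The expected decrease is
\[
\int_1^R\bigl(x-h\Phi^{-1}(x/h)\bigr)\frac{dh}{h^2}\le\int_0^\infty\bigl(z-\Phi^{-1}(z)\bigr)\frac{dz}z=\int_0^\infty\!\int_w^{\Phi(w)}\frac{dz}z\,dw=\beta .
\]

We may assume that the algorithm evicts a job only to start another one. Fix a unit, and consider the job it holds once the jobs of round $k$ have been processed. This job and its position are independent of $h_k$. If a job is completed by time $F_N(0)$, its value is the sum of the decreases of its position over the rounds in which it was held. Such jobs contribute at most $N\beta$ in expectation. The unit completes at most one further job, of value at most $R\le\eta N$.
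\end{proof}

\begin{lemma}\label{lem:offline}
For fixed $\theta$ and $\eta$, $\E[\OPT]\ge(1-o(1))\,cN\ln R$ as $R\to\infty$.
\end{lemma}

\begin{proof}
We first show that almost every job is released. For $p>0$ let
\[
\psi(z)=\exp\bigl(p(\xi(z)-\nu\zeta(z))\bigr)-1 .
\]
Then $\psi\ge-1$, and $\psi=0$ on $[\gamma,\infty)$. Since $\xi$ is bounded and $\zeta$ is nonnegative and integrable, dominated convergence gives $p^{-1}\int_0^\gamma\psi\to\alpha-\nu\beta<0$ as $p\to0$. Fix $p$ with $\int_0^\gamma\psi\le0$. For every $x\ge\gamma$, with $h$ distributed as $h_1$,
\begin{equation}\label{eq:moment}
\E\Bigl[\Phi_h'(x)^{-p}\Bigl(\frac x{\Phi_h(x)}\Bigr)^{p\nu}\Bigr]=1+\frac1x\int_{x/R}^x\psi(z)\,dz\le1-\frac1x\int_0^{x/R}\psi(z)\,dz\le1+\frac1R .
\end{equation}

Let $\gamma\le x\le R$ and $k\le N$. We compute $F_k(x)$ by applying the independent maps $\Phi_{h_k},\dots,\Phi_{h_1}$ in turn. Since $y\le\Phi_h(y)\le\max\{y,\gamma h\}$, the trajectory stays in $[\gamma,\gamma R]$. The chain rule and \eqref{eq:moment} give $\E[F_k'(x)^{-p}(x/F_k(x))^{p\nu}]\le e^{N/R}$. As $F_k(x)/x\le R$,
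\[
\E\bigl[F_k'(x)^{-p}\bigr]\le e^{N/R}R^{p\nu}.
\]

Now let $2\gamma\le w\le R$. The rate of the job of value $w$ in round $k$ is at most $2$ divided by the average of $F_{k-1}'$ over $[w/2,w]$. By Jensen's inequality, its $p$th moment is at most $2^pe^{N/R}R^{p\nu}$. By Markov's inequality, the job is withheld with probability at most $2^pe^{N/R}R^{-p\eta}$. This is $o(1)$ uniformly in $k$ and $w$, because $N/R\le1+1/\eta$.

In round $k$, the offline schedule takes the $c$ jobs of value $\lfloor h_k\rfloor$, if they are released. They end by $F_{k-1}(h_k)$, the time of the next round, so the schedule is feasible. Since $h_k$ is independent of $F_{k-1}$,
\[
\E[\OPT]\ge(1-o(1))\,cN\int_{2\gamma+1}^R\frac{h-1}{h^2}\,dh=(1-o(1))\,cN\ln R .\qedhere
\]
\end{proof}

\subsection{Putting Things Together}

Averaging over the instances, Lemmas~\ref{lem:online} and~\ref{lem:offline} show that every randomized algorithm has ratio at least $(1-o(1))\ln R/(\beta+\eta)$. Letting $\eta\to0$ proves Proposition~\ref{prop:lower}.

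For Theorem~\ref{thm:lower}, we may again assume that $\kappa\to\kappa_0\in[0,\infty]$. By \eqref{eq:const}, $\alpha$ and $\beta$ are continuous in $\theta$. As $\theta\to0$ we have $\alpha\to1$ and $\beta\to\infty$. As $\theta\to1$, both tend to $e/2$.

If $\kappa_0=0$, Proposition~\ref{prop:lower} gives $(1-o(1))\ln\delta/\alpha$ for each fixed $\theta$. Let $\theta\to0$, and recall that $\Lambda\le\ln\delta$.

If $\kappa_0\ge1/2$, it gives at least $(1-o(1))\ln D/\max\{2\alpha,\alpha+\beta\}$. Let $\theta\to1$, and recall that $\Lambda\le(\ln D)/e$.

If $0<\kappa_0<1/2$, choose $\theta$ with $\alpha/(\alpha+\beta)=\kappa_0$. The lower bound is then $(1-o(1))\ln D/(\alpha+\beta)$. By \eqref{eq:const},
\[
\frac1{\alpha+\beta}=\frac{\alpha+\theta\beta}{\lambda(\alpha+\beta)}=\frac{(1-\theta)\kappa_0+\theta}{\lambda}\ge\frac{\Lambda}{\ln D}-o(1).
\]
This completes the proof.\qed

\section{Conclusion}

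With preemption, the leading term $\ln(\delta D)$ of online job assignment becomes $\Lambda(\delta,D)$, whatever the number of servers and their capacities. One integral inequality determines both the algorithm's guarantee and the worst instances.

Several questions remain. We have not optimized the $o(1)$ term, and the constants in our treatment of bands are large. Our algorithm is randomized, and we have not studied how much capacity a deterministic algorithm needs to match it. It would also be natural to find the leading term when an eviction carries a fee, or when an evicted job pays for the time it was served.

\appendix
\begin{center}{\Large\bf Supplementary Materials}\end{center}

\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:many}}\label{app:many}

Treat every unit as a separate server that simulates an independent copy of the single-unit algorithm. When job $j$ arrives, list its compatible units in nonincreasing order of $v_{ij}$. Let $x_{ij}$ be the probability that copy $i$ would start $j$, given the jobs offered to it so far. Go down the list, and offer $j$ to the next unit as long as the $x_{ij}$ of the units that have already received the offer sum to less than $\omega$. By induction, the offers do not depend on any random bits. Each offered sequence satisfies Assumption~\ref{ass}.

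The real job goes to the first unit in the list whose copy starts it. Each real unit follows the evictions of its copy, and stays idle while its copy runs a job that went elsewhere. A job completed by copy $i$ is thus completed for real unless an earlier copy started it. That event has probability less than $\omega$ and is independent of copy $i$. Writing $\ALG_i$ and $\START_i$ for the quantities of copy $i$, we get $\ALG\ge(1-\omega)\sum_i\ALG_i$.

The offline schedule splits into one schedule for each unit. Its pairs $(i,j)$ for which $j$ was offered to $i$ have total value at most $\rho\sum_i\ALG_i$. If $j$ was not offered to $i$, then the units $i'$ that received the offer satisfy $\sum_{i'}x_{i'j}v_{i'j}\ge\omega v_{ij}$. Each job occurs in at most one offline pair. So the remaining pairs have total value at most $\sum_i\START_i/\omega\le(C/\omega)\sum_i\ALG_i$.\qed

\subsection{Proof of Lemma~\ref{lem:types}}\label{app:types}

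\noindent\underline{\bf The case $q=1$.}
For (a), an optimal schedule is itself spaced.

For (b), consider $\Omega=\sum_j\mu(j)v_j-\varepsilon\int_t^\infty(e^{\ell_\mu}-1)$, where $t$ is the current time and $\mu$ the current mass vector. It starts at $0$, ends at $G$, and does not decrease as time passes. At a step $s$ with re-optimization, one feasible choice is to add the mass $x=-\ln(1-\varepsilon)$ of job $s$. This raises $\Omega$ by at least
\[
xv_s-(e^x-1)(1-\varepsilon)v_s=(x-\varepsilon)v_s\ge\varepsilon^2v_s/2 .
\]
So the jobs with $\mu_s(s)>0$ have total value at most $2G/\varepsilon^2$.

\head{The case $q>1$, part (a).}
Take an optimal schedule. Discard its job $i$ if it contains a later job $j$ with
\[
t_j-\sigma d_j<t_i+(1-\varepsilon)d_i .
\]
Since $t_i+d_i\le t_j$, this forces $\varepsilon d_i<\sigma d_j$, and the interval of $i$ lies in $[t_j-2\sigma d_j/\varepsilon,\,t_j]$. By \eqref{eq:band}, the jobs discarded because of $j$ satisfy $\sum_iu_i\le2\sigma e^Wd_j/\varepsilon\le\varepsilon u_j$. Their total value is at most $(\sum_iu_i)^q\le\varepsilon v_j$. So we discard value at most $\varepsilon\,\OPT$ in all.

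Replace each remaining job $j$ by the retained job $j'$ of its type. Then $t_j-\sigma d_j\le t_{j'}\le t_j$, $d_{j'}\le(1+\varepsilon)d_j$ and $u_{j'}\ge(1-\varepsilon)u_j$. If $i$ precedes $j$ among the remaining jobs, then
\[
t_{j'}\ge t_j-\sigma d_j\ge t_i+(1-\varepsilon)d_i\ge t_{i'}+(1-2\varepsilon)d_{i'} .
\]
The new family is therefore spaced, and has value at least $(1-\varepsilon)^{q+1}\OPT$.

\head{The case $q>1$, part (b).}
We bound the value of all retained jobs. Repeatedly select a remaining retained job $i$ with the largest $u_i$, and delete it together with the remaining jobs that overlap it. The selected jobs are disjoint, so they have total value at most $\OPT$.

A job $j$ deleted with $i$ has $U_j\le u_i$ and $|t_j-t_i|\le u_i$. Fix $U$ and let $g=\sigma e^{-W}U$. Jobs with $U_j=U$ have $d_j\le u_j\le2U$. The number of types among those deleted with $i$ is thus at most $(2u_i/g+2)(2U/g+1)\le C_2u_i/U$, where $C_2$ depends only on $\varepsilon$ and $W$. Each type contains one retained job, of value at most $(2U)^q$. Summing over the powers $U\le u_i$ of $1+\sigma$, the value deleted with $i$ is at most
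\[
2^qC_2u_i\sum_UU^{q-1}\le\frac{2^qC_2}{1-(1+\sigma)^{1-q}}\,v_i .
\]
Summing over the selected jobs proves (b).\qed

\subsection{Proof of Eq.~\eqref{eq:const}}\label{app:const}

On $(0,\gamma]$ we have $\xi=\ln\lambda-\theta\ln\Phi$, and so $\xi(z)+\theta\zeta(z)=\theta\ln(\gamma/z)$. Integration gives $\alpha+\theta\beta=\theta\gamma=\lambda$.

Next, $\Phi^{-1}(z)=q\lambda(z^{1/q}-1)$ on $[1,\gamma]$, and $\Phi^{-1}$ is extended by zero on $[0,1]$. As in the proof of Lemma~\ref{lem:online},
\[
\beta=\int_0^\gamma\bigl(z-\Phi^{-1}(z)\bigr)\frac{dz}z=\gamma-q^2\lambda\Bigl(\frac{1-\theta}\theta+\ln\theta\Bigr)=\lambda\,\frac{\theta-1-\ln\theta}{(1-\theta)^2}.
\]
The other two identities follow from $\alpha=\lambda-\theta\beta$.\qed

\end{document}
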